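\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Periodic solutions of the complex KdV equation with positive modes:\\ a Hardy inequality criterion and critical well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex KdV equation on the circle is studied for data $\sum_{n\ge1}u_ne^{inx}$. The mode series of the solution converges in the upper half-plane for all time if the weight $\sum|u_n|e^{-ny}$ satisfies Hardy's inequality with constant $1$, for example if $|u_n|\le n/4$. The criterion is exact for the KdV hierarchy, and for KdV alone the constant cannot be raised to $1.01$. For data of any size, the equation is locally well-posed in the positive-mode part of $H^s$ if and only if $s\ge-3/2$, the scaling exponent. The sharp Fourier--Lebesgue range and the largest solid space of small global data are also found.
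\end{abstract}

\section{Introduction}

Complex-valued solutions of the KdV equation can blow up, as Birnir \cite{Bir} and Bona and Weissler \cite{BW1,BW2} showed. On the circle, the data with only positive Fourier modes form an invariant class, on which the equation becomes a triangular system of ordinary differential equations. Yang, Yang and Luo \cite{YYL} used this system to construct one periodic solution. Khanal, Wu, Yuan and Zhang \cite{KWYZ} proved global existence for the datum $ae^{ix}$, under a condition that reads $|a|<2/3$ in the normalization below. Nakanishi and Wang \cite{NW} solved very general equations globally for data with one-sided spectrum, in a space that allows arbitrary growth of the Fourier coefficients. Their theorem does not say when the series converges.

The Schr\"odinger operators with such potentials were analysed by Gasymov \cite{Gas} and by Guillemin and Uribe \cite{GU}. Pastur and Tkachenko \cite{PT} characterized the spectral data of $L^2$ potentials by the non-vanishing of an infinite determinant. For general periodic data, KdV is locally well-posed in $H^{-1/2}$ \cite{KPV}. For real data it is globally well-posed in $H^{-1}$ \cite{KT} and ill-posed below \cite{Mol}. On the line, the recent Fourier--Lebesgue results for KdV in \cite{CCR} also stop at the $H^{-1}$ scale. All these thresholds lie at least half a derivative above scaling.

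Here we consider
\begin{equation}\label{kdv}
u_t+u_{xxx}-6uu_x=0,\qquad u(x,t)=\sum_{n\ge1}u_n(t)e^{inx},\qquad u(\cdot,0)=u^0 .
\end{equation}
Other real coefficients reduce to these by scaling, and a real constant mode is removed by a Galilean transformation. We give a criterion for global convergence (Theorem \ref{T1}), prove large-data well-posedness down to and including the scaling exponent (Theorem \ref{T2}), and show in what sense both are optimal (Theorem \ref{T3}). The spectral transform and the determinant formula that we start from are in essence known. The new ingredients are a comparison with a half-line Sturm--Liouville problem, an estimate of the transform at critical regularity, and a winding number argument in complex time.

\section{The method and the periodic solutions}

Put $z=e^{ix}$ and $D=z\,d/dz$, and regard $u=\sum_{n\ge1}u_nz^n$ as a power series. We write $|u|=\sum|u_n|z^n$. Inequalities between series are meant coefficient by coefficient. Equation (\ref{kdv}) becomes
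\begin{equation}\label{ode}
\dot u_n=in^3u_n+3in\sum_{j+k=n}u_ju_k,\qquad n\ge1 .
\end{equation}
This system has exactly one solution for every datum, so uniqueness is automatic. We call the solution \emph{pole-free at time $t$} if its series converges for $|z|<1$, that is, for $\operatorname{Im}x>0$. If the coefficients grow at most polynomially, then $u$ and $u^2$ have distributional boundary values, and (\ref{ode}) is (\ref{kdv}) in the sense of distributions. For $u\in L^2$ this $u^2$ is the ordinary square. A solution that is not pole-free at time $t$ is not a distribution at that time.

Up to normalization, Gasymov's spectral data are the coefficients of $\Phi(u)=\sum_{l\ge1}\Phi_l(u)$, where
\begin{equation}\label{Phi}
\Phi_l(u)_n=\sum_{0=m_0<m_1<\dots<m_l=n}\frac{u_{m_1-m_0}\cdots u_{m_l-m_{l-1}}}{\prod_{k=1}^{l-1}m_k(n-m_k)} .
\end{equation}
Since $\Phi(u)_n-u_n$ depends only on $u_1,\dots,u_{n-1}$, the map $\Phi$ is a bijection of formal series. Clearly $|\Phi(u)|\le\Phi(|u|)$. To a series $b$ we attach the Hankel operator on $L^2(0,\infty)$
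\[
\Gamma_z(b)=\sum_{n\ge1}\frac{b_nz^n}{n}\,e_n\otimes e_n,\qquad e_n(r)=e^{-nr}.
\]
It is of trace class inside the disc of convergence of $b$. Let $(U(t)b)_n=e^{in^3t}b_n$.

\begin{proposition}\label{P1}
The solution of (\ref{ode}) is $u(t)=\Phi^{-1}(U(t)\Phi(u^0))$. If $u^0$ converges for $|z|<1$, then so does $\Phi(u^0)$, and
\begin{equation}\label{tau}
u=2D^2\log\tau,\qquad \tau(z,t)=\det\big(I+\Gamma_z(U(t)\Phi(u^0))\big).
\end{equation}
The solution is pole-free at time $t$ if and only if $\tau(\cdot,t)$ has no zero in $|z|<1$.
\end{proposition}

This combines the inverse problem of \cite{Gas,GU,PT} with the multi-soliton formula \cite{Hir}. A short proof is included in Appendix A. Because $n^3\equiv n\pmod 6$, every solution satisfies $u(x,t+\pi/3)=u(x+\pi/3,t)$ and has period $2\pi$ in time. The choice $\Phi(u^0)=-z$ gives $u=-\sum n2^{1-n}e^{in(x+t)}$, which is the solution of \cite{YYL} up to sign and reflection. If $e^{in^3t}$ is replaced by $e^{iP(n)}$, with $P$ a real odd polynomial, (\ref{tau}) becomes the multi-soliton formula of the KdV hierarchy \cite{Dic}. We call the resulting maps $u^0\mapsto u$ the \emph{flows of the hierarchy}.

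Define
\[
p_u(y)=\sum_{n\ge1}|u_n|e^{-ny},\qquad
\Lambda(u)=\sup_{0\ne\varphi\in C_c^\infty(0,\infty)}\frac{\int_0^\infty p_u|\varphi|^2dy}{\int_0^\infty|\varphi'|^2dy},\qquad
\|u\|_X=\sup_{y>0}\,y\sum_{n\ge1}\frac{|u_n|}{n}e^{-ny}.
\]
The last sum equals $\int_y^\infty p_u$, so the weighted Hardy inequality \cite{Muc} gives
\begin{equation}\label{muck}
\|u\|_X\le\Lambda(u)\le4\|u\|_X .
\end{equation}
Let $X$ be the space on which these norms are finite, and let $X_0$ be the closure of the polynomials in $X$. Let $j_0=2.40482\ldots$ be the first zero of the Bessel function $J_0$.

\begin{theorem}\label{T1}
If $\Lambda(u^0)\le1$, the solution is pole-free for all $t\in\mathbb R$, and it is a classical solution of (\ref{kdv}) in $\operatorname{Im}x>0$. If $\Lambda(u^0)=\theta<1$, then $\|u(t)\|_X\le\theta/(1-\theta)$ for all $t$. The convergence and the bound hold for all flows of the hierarchy. Each of the conditions
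\[
|u^0_n|\le \frac n4\ \ \text{for all }n,\qquad\qquad \sum_{n\ge1}\frac{|u^0_n|}{n^2}\le\frac{j_0^2}{4}
\]
implies $\Lambda(u^0)\le1$.
\end{theorem}

For $1\le q<\infty$, let $F^{s,q}$ be the space of series with norm $(\sum n^{sq}|u_n|^q)^{1/q}$. Thus $F^{s,2}=H^s_+$ is the positive-mode part of $H^s$. The scaling exponent is $s=-1-1/q$, and $F^{s,q}\subset X_0$ for $s\ge-1-1/q$. Put
\[
\Omega=\{b\in X_0:\ I+\Gamma_z(b)\text{ is invertible for all }|z|\le1\}.
\]

\begin{theorem}\label{T2}
Let $E=X_0$, or $E=F^{s,q}$ with $1\le q<\infty$ and $s\ge-1-1/q$. In particular, $E$ may be $H^s_+$ with $s\ge-3/2$.
\begin{enumerate}
\item[(i)] $\Phi$ is a biholomorphic map of $E$ onto the open subset $\Omega\cap E$ of $E$.
\item[(ii)] For $u^0\in E$, the set $J=\{t:U(t)\Phi(u^0)\in\Omega\}$ is open, contains $0$, and does not depend on $E$. One has $u(t)\in E$ if and only if $t\in J$. For each compact interval $K\subset J$, the data-to-solution map is holomorphic from a neighbourhood of $u^0$ in $E$ into $C(K;E)$.
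\item[(iii)] If $E=F^{s,q}$, then $\|u(t)\|_E\to\infty$ as $t\in J$ tends to a boundary point of $J$.
\item[(iv)] If $u^0\in E$ and $\Lambda(u^0)<1$, then $J=\mathbb R$. This holds if $\|u^0\|_{H_+^{-3/2}}<1/2$.
\end{enumerate}
\end{theorem}

For $E=L^2_+$, the description of the image in (i) is essentially the theorem of \cite{PT}. For the last theorem, call a normed space $Y$ of series \emph{solid} if $v\in Y$ and $|u|\le|v|$ imply $u\in Y$ and $\|u\|_Y\le\|v\|_Y$.

\begin{theorem}\label{T3}
Let $p\ge0$ be a series.
\begin{enumerate}
\item[(i)] If $\Lambda(p)>1$, some flow of the hierarchy takes $p$ to a series with radius of convergence less than $1$. Thus all data with $|u^0|\le p$ stay pole-free under all flows if and only if $\Lambda(p)\le1$.
\item[(ii)] If $\|p\|_X>1$, there is a polynomial $u^0$ with $|u^0|\le p$ whose KdV solution is not pole-free at some time in $(0,2\pi)$. Thus all small data of a solid space $Y$ stay pole-free under KdV if and only if $Y$ embeds continuously in $X$.
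\item[(iii)] Let $s<-1-1/q$ and $\varepsilon>0$. There is a polynomial datum of $F^{s,q}$ norm less than $\varepsilon$ whose solution is not pole-free at some time in $(0,\varepsilon)$. The datum $-6\sum nz^n$ belongs to $X\cap F^{s,q}$, and its solution is pole-free only for $t\in\frac\pi3\mathbb Z$.
\item[(iv)] There is a number $a_*$ with
\[
1.4457<j_0^2/4\le a_*<1.46
\]
such that the solution with datum $ae^{ix}$ is smooth on the circle for all time if and only if $|a|<a_*$. In Theorem \ref{T1} the constant $1$ cannot be replaced by $1.01$, even for KdV alone.
\end{enumerate}
\end{theorem}

By (iii), the range of $s$ in Theorem \ref{T2} cannot be enlarged, and $X_0$ cannot be replaced by $X$. The three theorems are proved in Appendices B, C and D.

\section{Conclusion}

For data with positive modes, a one-dimensional Hardy inequality guarantees that the mode series of the complex KdV equation converges for all time. The equation is well-posed in $H^s_+$ exactly for $s\ge-3/2$, and $X$ is the largest solid space of small global data. The Hardy criterion is exact for the hierarchy. For the single KdV flow, the best constant is shown to lie in $[1,1.01)$, and its exact value is left open.

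\appendix
\section*{Appendix A: The proof of the solution formula}

\emph{Inversion of $\Phi$.} Let $b=\Phi(u)$ and $w_n=b_nz^n/n$. Define $g(z,\kappa)=\sum_{n\ge0}g_n(\kappa)z^n$ by
\[
g_0=1,\qquad n(n+\kappa)g_n=-\sum_{j=1}^nu_jg_{n-j}.
\]
For $n\ge1$, the function $g_n$ is rational with at most simple poles at $-1,\dots,-n$, and $\kappa g_n\to-u_n/n$ as $\kappa\to\infty$. Iterating the recursion at $\kappa=-n$ and comparing with (\ref{Phi}) shows that $g_n$ has residue $-b_n/n$ there. The residues of $g_{n+m}$ at $-n$ satisfy the same recursion in $m$ as $g_m(n)$. So the partial fraction expansion of $g$ is
\[
g(z,\kappa)=1-\sum_{n\ge1}\frac{w_n\,g(z,n)}{\kappa+n}.
\]
Modulo a fixed power of $z$, all the following matrices are finite. Let $\mathsf C=(1/(m+n))$, $\mathsf W=\operatorname{diag}(w_n)$, $\mathsf R=\operatorname{diag}(n)$ and $\mathbf 1=(1,1,\dots)^T$. Let $\mathsf S=\mathsf W(I+\mathsf{CW})^{-1}$, which is symmetric. Taking $\kappa=1,2,\dots$ gives $(g(z,n))_n=(I+\mathsf{CW})^{-1}\mathbf 1$. Letting $\kappa\to\infty$ then gives
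\begin{equation}\label{inv}
D^{-1}u=\mathbf 1^T\mathsf S\mathbf 1=\sum_{l\ge1}(-1)^{l-1}\sum_{n_1,\dots,n_l}\frac{w_{n_1}\cdots w_{n_l}}{(n_1+n_2)\cdots(n_{l-1}+n_l)} .
\end{equation}

The Gram matrix of the $e_n$ is $\mathsf C$, so $\tau_\pm:=\det(I\pm\Gamma_z(b))=\det(I\pm\mathsf{CW})$. From $\mathsf{CR}+\mathsf{RC}=\mathbf 1\mathbf 1^T$ and the symmetry of $\mathsf S$ we get
\[
D\log\tau_+=\operatorname{tr}(\mathsf{SCR})=\tfrac12\mathbf 1^T\mathsf S\mathbf 1 .
\]
Hence $u=2D^2\log\tau_+$. Also $\mathsf R(I-\mathsf{CW})\mathsf R^{-1}=I+\mathsf{CW}-\mathbf 1\mathbf 1^T\mathsf R^{-1}\mathsf W$. Taking determinants gives $\tau_-/\tau_+=1-\mathbf 1^T\mathsf R^{-1}\mathsf S\mathbf 1=g(z,0)$. By the recursion for $g$,
\begin{equation}\label{jost}
(D^2+u)\,\frac{\tau_-}{\tau_+}=0 .
\end{equation}

\emph{Time evolution.} Let $v$ be the series (\ref{inv}) with $b$ replaced by $U(t)b$. For $m_j=n_1+\dots+n_j$ and $n=m_l$,
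\[
n^3-\sum_{j=1}^ln_j^3=3\sum_{j=1}^{l-1}(n_j+n_{j+1})\,m_j(n-m_j).
\]
This is the trapezoidal rule, with its exact error, for $\int_0^nm(n-m)\,dm$ and the nodes $m_j$. Insert it in $v_t-iD^3v$. The $j$th summand cancels one denominator and splits the term into a product of two terms of $Dv$. The result is $v_t-iD^3v=3i(Dv)^2$, so $Dv$ solves (\ref{ode}).

\emph{Convergence.} If $|u_j|\le M$ for all $j$, then
\[
|\Phi(u)_n|\le M\prod_{m=1}^{n-1}\Big(1+\frac M{m(n-m)}\Big)\le Me^M,
\]
because $m(n-m)\ge n-1$. Since $\Phi$ commutes with $z\mapsto\rho z$, it preserves convergence in the unit disc. For convergent $u^0$, the operator in (\ref{tau}) is therefore holomorphic in $|z|<1$ and $C^\infty$ in $t$, in trace norm, and $\tau$ has the same regularity. We have $\tau(0,t)=1$, and each zero of $\tau(\cdot,t)$ is a double pole of $2D^2\log\tau$. This proves Proposition \ref{P1}. It also shows that a solution which is pole-free for all $t$ is smooth, hence classical, in $\operatorname{Im}x>0$.

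\section*{Appendix B: The proof of global convergence}

The kernel of $\Gamma_z(b)$ is dominated by that of $\Gamma_{|z|}(|b|)$. The latter is $F(r+r')$, with $F$ convex and $F(r)\le\|b\|_X/r$ for $|z|\le1$. Hilbert's inequality gives
\begin{equation}\label{up}
\|\Gamma_z(b)\|\le\|\Gamma_{|z|}(|b|)\|\le\pi\|b\|_X,\qquad|z|\le1 .
\end{equation}
Testing on the indicator of $(0,y)$ and using Jensen's inequality gives $\|\Gamma_{|z|}(|b|)\|\ge yF(y)$. Therefore
\begin{equation}\label{low}
\|b\|_X\le\sup_{0\le\rho<1}\|\Gamma_\rho(|b|)\| .
\end{equation}

\begin{lemma}\label{L1}
Let $p\ge0$ converge in the unit disc, and put $B=\Phi(p)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda(p)\le1$;
\item[(b)] $\det(I-\Gamma_\rho(B))\ne0$ for $0<\rho<1$;
\item[(c)] $\|\Gamma_\rho(B)\|<1$ for $0<\rho<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B\ge0$, the operator $\Gamma_\rho(B)$ is compact and non-negative. It is continuous in $\rho$ and vanishes at $\rho=0$. So (b) and (c) are equivalent, and $\tau_+(\rho)\ge1$.

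Put $f(y)=(\tau_-/\tau_+)(e^{-y})$ and $V(y)=\sum p_ne^{-ny}$. By (\ref{jost}), $f''+Vf=0$ on $(0,\infty)$. As $y\to\infty$, we have $f\to1$ and $f'=O(e^{-y})$. Statement (b) says that $f$ has no zero. Statement (a) says that $Q(\varphi)=\int(\varphi'^2-V\varphi^2)$ is non-negative on real test functions. Their equivalence is Jacobi's classical criterion, whose proof we recall.

If $f>0$, then $Q(\varphi)=\int f^2((\varphi/f)')^2\ge0$. Conversely, suppose that $Q\ge0$ and $f(y_0)=0$, and let $\varphi=f1_{(y_0,\infty)}$. Integration by parts gives, for any real test function $\psi$,
\[
Q(\varphi+\epsilon\psi)=-2\epsilon f'(y_0)\psi(y_0)+\epsilon^2Q(\psi).
\]
Cutting off at infinity and mollifying shows that the left side is non-negative for every real $\epsilon$. Hence $f'(y_0)=0$, so $f\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $p=|u^0|$, which converges in the disc by (\ref{muck}), and let $B=\Phi(p)$. Along every flow, $b=\Phi(u)$ satisfies $|b|=|\Phi(u^0)|\le B$. By (\ref{up}) and Lemma \ref{L1}, $\|\Gamma_z(b)\|<1$ for $|z|<1$. So $\tau$ has no zero there, and the solution is pole-free.

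Suppose that $0<\theta=\Lambda(p)<1$. The map $\Phi_l$ is homogeneous of degree $l$, so $B\le\theta\,\Phi(p/\theta)$. Lemma \ref{L1}, applied to $p/\theta$, gives
\begin{equation}\label{theta}
\|\Gamma_z(b)\|\le\|\Gamma_{|z|}(B)\|\le\theta,\qquad|z|<1 .
\end{equation}
By (\ref{low}), $F(y)=\sum B_ne^{-ny}/n\le\theta/y$. Hence $F_y=F(y+\cdot)$ satisfies $\|F_y\|_{L^2}^2\le\theta^2/y$. Taking absolute values in (\ref{inv}),
\[
\sum_{n\ge1}\frac{|u_n|}{n}e^{-ny}\le F(y)+\sum_{k\ge0}\big(F_y,\Gamma_{e^{-y}}(B)^kF_y\big)\le\frac1y\Big(\theta+\frac{\theta^2}{1-\theta}\Big)=\frac{\theta}{(1-\theta)y}.
\]

It remains to check the two sufficient conditions. If $|u^0_n|\le n/4$, then $\|u^0\|_X\le\frac14\sup_y y/(e^y-1)=\frac14$, and (\ref{muck}) applies. For $p=az^n$ with $a>0$, the function in Lemma \ref{L1} is $f=J_0(2\sqrt a\,e^{-ny/2}/n)$. It has no zero on $(0,\infty)$ exactly when $a\le n^2j_0^2/4$. Thus $\Lambda(z^n)=4/(n^2j_0^2)$, and the second condition suffices by subadditivity of $\Lambda$.
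\end{proof}

\section*{Appendix C: The proof of well-posedness}

Let $N$ run over $1,2,4,\dots$, let $\Delta_N=[N,2N)$, and let $\Pi_N$ be the projection on the modes $n\ge N$. The norm of $F^{s,q}$ is equivalent to the $\ell^q$ norm of the sequence $N^s\|u\|_{\ell^q(\Delta_N)}$. The norm of $X$ is equivalent to the supremum of the same sequence with $(s,q)=(-2,1)$. To see this, take $y=1/N$ in one direction and use $\sum_NNye^{-Ny}\le C$ in the other. The space $X_0$ consists of those $u$ for which this sequence tends to zero. When $E=X_0$, we take $(s,q)=(-2,1)$ below.

H\"older's inequality gives $F^{s,q}\subset X_0$ for $s\ge-1-1/q$. Each space $E$ is solid, and $\Pi_N\to0$ strongly on $E$. For $u\in X_0$ put
\[
A=D^{-1}|u|,\qquad\omega(N)=\sup_{M\ge N}\frac1M\sum_{j\le M}\frac{|u_j|}j .
\]
Then $\omega$ is non-increasing, $\omega(1)\le e\|u\|_X$, and $\omega(N)\to0$.

\begin{lemma}\label{L2}
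As a polynomial in $u_1,u_2,\dots$, the quantity $\Phi_l(u)_n$ has non-negative coefficients. They are at most the corresponding coefficients of
\[
\frac n{l!}\Big(\frac4n\Big)^{l-1}\big((D^{-1}u)^l\big)_n .
\]
\end{lemma}

\begin{proof}
Cut each chain in (\ref{Phi}) at the step with $m_k<n/2\le m_{k+1}$. Before this step use $m(n-m)\ge\frac n2m$. After it use $m(n-m)\ge\frac n2(n-m)$. With $v=D^{-1}u$, the identity $D(v^k/k!)=uv^{k-1}/(k-1)!$ gives by induction
\[
\sum_{0=m_0<\dots<m_k=a}\ \prod_{i=1}^k\frac{u_{m_i-m_{i-1}}}{m_i}=\frac{(v^k)_a}{k!}.
\]
Apply this to the first part of the chain and to the reversed last part. It follows that $\Phi_l(u)_n$ is dominated by
\[
\Big(\frac2n\Big)^{l-1}\sum_{k+k'=l-1}\frac{(v^kuv^{k'})_n}{k!\,k'!}=\Big(\frac4n\Big)^{l-1}\frac{(uv^{l-1})_n}{(l-1)!}=\frac n{l!}\Big(\frac4n\Big)^{l-1}(v^l)_n .\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
For $u\in X_0$ and $l\ge2$, define the linear operator
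\[
(T_lh)_n=\frac l{(l-1)!}\Big(\frac4n\Big)^{l-1}\sum_{n/l\le j<n}h_j\,(A^{l-1})_{n-j}.
\]
Then $|\Phi_l(u)|\le T_l|u|$ and, with $C$ depending only on $E$,
\begin{equation}\label{tame}
\|\Pi_NT_l\|_{E\to E}\le C\,l^{|s|+2}\,\frac{(8\omega(N))^{l-1}}{(l-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
In each term of $(A^l)_n$, one of the $l$ factors has index $j\ge n/l$. For that factor, $nA_j\le l|u_j|$. So the first claim follows from Lemma \ref{L2}.

For $n\in\Delta_N$, only the coefficients of $A^{l-1}$ with index below $2N$ occur. Their sum is at most $(2N\omega(N))^{l-1}$. By Young's inequality,
\[
\|T_lh\|_{\ell^q(\Delta_N)}\le\frac l{(l-1)!}(8\omega(N))^{l-1}\|h\|_{\ell^q([N/l,2N))}.
\]
The interval $[N/l,2N)$ meets at most $2l$ blocks $\Delta_M$, all with $N/(2l)<M\le N$. Multiply by $N^s$ and take the norm over the blocks. Since $\omega$ is non-increasing, (\ref{tame}) follows.
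\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: $\Phi$ is biholomorphic onto an open subset of $E$.} By Lemma \ref{L3} with $N=1$, each $\Phi_l$ is a continuous homogeneous polynomial on $E$, and $\sum\Phi_l$ converges uniformly on bounded sets. So $\Phi:E\to E$ is entire. Lemma \ref{L2} and the inequality $n^{2-l}\le1$ for $l\ge2$ give
\[
|d\Phi(u)h-h|\le(e^{4A}-1)\,D^{-1}|h| .
\]
Suppose that $u$ is a polynomial. Then $e^{4A}$ is entire, and multiplication by $z^k$ has norm $O((1+k)^{|s|})$ on $E$. So multiplication by $e^{4A}-1$ is bounded on $E$. Since $D^{-1}$ is compact, it follows that $\|\Pi_N(d\Phi(u)-I)\|\to0$. Thus $d\Phi(u)-I$ is compact. By density and the continuity of $d\Phi$, it is compact for every $u\in E$.

The operator $d\Phi(u)$ is triangular with unit diagonal, so it is injective. By the Fredholm alternative it is invertible. As $\Phi$ is injective, the inverse function theorem completes this step.

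\emph{Step 2: $\Phi(X_0)\subset\Omega$.} By (\ref{up}) and polynomial approximation, $\Gamma_z(b)$ is compact and is norm-continuous in $(z,b)\in\{|z|\le1\}\times X_0$. In particular, $\Omega$ is open.

Let $b\in\Phi(X_0)$. By Step 1, $\lambda b\in\Phi(X_0)$ for all complex $\lambda$ near $1$. Elements of $X_0$ converge in the disc, so Proposition \ref{P1} shows that $I+\lambda\Gamma_z(b)$ is invertible for these $\lambda$ and all $|z|<1$. Hence the spectra of $\Gamma_z(b)$, $|z|<1$, avoid a fixed neighbourhood of $-1$. A nonzero eigenvalue of a compact operator persists under small norm perturbations. So $-1$ is not an eigenvalue for $|z|=1$ either.

\emph{Step 3: $\Omega\subset\Phi(X_0)$.} Let $b\in\Omega$. Write $b=b'+b''$, where $b''=\Pi_Nb$. Take $N$ so large that $\pi\|b''\|_X<1$ and $b''\in\Phi(X_0)$. This is possible because $\Phi(X_0)$ is a neighbourhood of $0$. For $|z|\le1$,
\[
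I+\Gamma_z(b)=(I+\Gamma_z(b''))\big(I+(I+\Gamma_z(b''))^{-1}\Gamma_z(b')\big).
\]
The second factor is a finite-rank perturbation of $I$, with determinant
\[
d(z)=\det\Big(\delta_{mn}+\frac{b_nz^n}{n}\big(e_m,(I+\Gamma_z(b''))^{-1}e_n\big)\Big)_{m,n<N},
\]
where $(f,g)=\int_0^\infty fg$. Since $b\in\Omega$, the function $d$ has no zero in the closed disc.

Expand the inverse in its Neumann series. The moduli of the Taylor coefficients of $(e_m,(I+\Gamma_z(b''))^{-1}e_n)$ sum to at most $\sum_k(e_m,\Gamma_1(|b''|)^ke_n)$, which is finite by (\ref{up}). So $d$ has absolutely summable Taylor coefficients. By the Wiener--L\'evy theorem, so does $\log d$. That is, $D^2\log d\in F^{-2,1}\subset X_0$. Formula (\ref{tau}) and the multiplicativity of the determinant now give
\[
\Phi^{-1}(b)=\Phi^{-1}(b'')+2D^2\log d\in X_0 .
\]

\emph{Step 4: regularity.} Let $E=F^{s,q}$ and $b\in\Omega\cap E$. By Step 3, $u=\Phi^{-1}(b)\in X_0$. With $T=\sum_{l\ge2}T_l$, Lemma \ref{L3} gives $|u|\le|b|+T|u|$. By (\ref{tame}), we can fix $N$ with $\|\Pi_NT\|_{E\to E}\le\frac12$. Let $u^M$ be the truncation of $u$ to $n\le M$. Since $T$ is triangular with non-negative entries,
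\[
|u^M|\le|b|+(I-\Pi_N)|u|+\Pi_NT|u^M| .
\]
Hence $\|u^M\|_E\le2\|b\|_E+2\|(I-\Pi_N)u\|_E$ for every $M$, and $u\in E$. This proves (i).

\emph{Step 5: the flow.} The operators $U(t)$ form a strongly continuous group of isometries of $E$. By (i) and Proposition \ref{P1}, the set $J$ is open and contains $0$, and $u(t)\in E$ exactly when $t\in J$. The set $\{U(t)\Phi(u^0):t\in K\}$ is compact in $\Omega\cap E$. So $\Phi^{-1}$ is holomorphic and bounded on some $\delta$-neighbourhood of it. By Cauchy's estimates, composition with $\Phi^{-1}$ is holomorphic in $C(K;E)$ near this curve. The map $b\mapsto U(\cdot)b$ is linear and bounded from $E$ into $C(K;E)$. This gives (ii).

Suppose that $u(t_k)$ is bounded in $F^{s,q}$ and $t_k\to t_*$. Each coefficient is continuous in time, so Fatou's lemma gives $u(t_*)\in F^{s,q}$. Then $t_*\in J$, which proves (iii).

If $\Lambda(u^0)<1$, the bound (\ref{theta}) extends to $|z|=1$ by continuity, so $J=\mathbb R$. Finally, the Cauchy--Schwarz inequality gives
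\[
\|u\|_X\le\|u\|_{H_+^{-3/2}}\,\sup_{y>0}\frac y{2\sinh y}=\tfrac12\|u\|_{H_+^{-3/2}} .
\]
Together with (\ref{muck}), this proves (iv).
\end{proof}

\section*{Appendix D: The proof of sharpness}

\emph{Proof of Theorem \ref{T3}(i).} We may assume that $p$ converges in the disc. Let $B=\Phi(p)$. By Lemma \ref{L1}, $\det(I-\Gamma_z(B))$ has a zero in $(0,1)$. Lagrange interpolation in the variable $n^2$ gives a real odd polynomial $P_M$ with $P_M(n)=\pi$ for $1\le n\le M$. As $M\to\infty$, the operators attached to $(e^{iP_M(n)}B_n)_n$ tend to $-\Gamma_z(B)$ in trace norm, locally uniformly in the disc. By Hurwitz's theorem, their determinants have a zero in the disc for large $M$. The converse statement is Theorem \ref{T1}.

\medskip
\emph{Proof of Theorem \ref{T3}(ii).} After truncation, we may assume that $p$ is a polynomial. By (\ref{low}), there is $\rho\in(0,1)$ with $\|\Gamma_\rho(p)\|=1$. Then $\det(I-\Gamma_\rho(p))=0$.

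For real $t_0$, take the datum $u^0_n=-p_ne^{-in^3t_0}$, and put $\zeta=e^{it_0}$. A term of (\ref{Phi}) with steps $n_1,\dots,n_l$ enters $U(t_0)\Phi(u^0)$ with the phase $\zeta^{\,n^3-n_1^3-\dots-n_l^3}$. This exponent is zero for $l=1$ and positive for $l\ge2$. Hence $U(t_0)\Phi(u^0)=\beta(\zeta)$, where each $\beta_n$ is a polynomial in $\zeta$, and
\[
\beta(0)=-p,\qquad|\beta(\zeta)|\le\Phi(p)\quad\text{for }|\zeta|\le1 .
\]
The function $G(r,\zeta)=\det(I+\Gamma_r(\beta(\zeta)))$ is therefore continuous on $[0,\rho]\times\{|\zeta|\le1\}$ and holomorphic in $|\zeta|<1$. It satisfies $G(0,\cdot)=1$ and $G(\rho,0)=0$.

Suppose that $G$ had no zero with $|\zeta|=1$. The winding number of $G(r,\cdot)$ along the unit circle would then be independent of $r$, and so equal to zero. By the argument principle, this contradicts $G(\rho,0)=0$. Thus $G(r,e^{it_0})=0$ for some $r\le\rho$ and $t_0\in[0,2\pi)$, and the corresponding solution has a pole at $z=r$ at time $t_0$. Since the datum is a polynomial, $t_0\ne0$.

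If all data in a ball of a solid space $Y$ stay pole-free, it follows that $\|\cdot\|_X\le1$ on that ball. So $Y$ embeds continuously in $X$. The converse follows from Theorem \ref{T1} and (\ref{muck}).

\medskip
\emph{Proof of Theorem \ref{T3}(iii).} Let $p=8\sum_{n\in\Delta_N}nz^n$. Taking $y=1/N$ gives $\|p\|_X\ge8e^{-2}>1$. On the other hand, $\|p\|_{F^{s,q}}\le CN^{s+1+1/q}\to0$. So (ii) gives arbitrarily small polynomial data that produce a pole in the disc before time $2\pi$. For a positive integer $m$, the map $u\mapsto m^2u(z^m,m^3t)$ preserves (\ref{ode}) and multiplies the norm by $m^{s+2}$. Choose first $m$ with $2\pi/m^3<\varepsilon$, and then $N$ large.

The second example is a two-soliton solution; compare \cite{BW2}. For $\Phi(u^0)=-6z+24z^2$, formula (\ref{tau}) gives
\[
\tau=1-3e^{it}z+3e^{8it}z^2-e^{9it}z^3 .
\]
At $t=0$ this is $(1-z)^3$, so $u^0=-6\sum nz^n$. This series lies in $X$, and in $F^{s,q}$ for $s<-1-1/q$. The reciprocals of the three zeros of $\tau$ have sum $3e^{it}$ and product $e^{9it}$. If the solution is pole-free, they all have modulus at most $1$, so they all equal $e^{it}$. This forces $e^{6it}=1$.

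\medskip
\emph{Proof of Theorem \ref{T3}(iv).} For $u^0=az$, formula (\ref{Phi}) gives $\Phi(u^0)_n=a^n/((n-1)!)^2$. So $\tau$ is an entire function of $\xi=az$. Let $a_*$ be the least modulus of a zero $\xi$, taken over $0\le t\le2\pi$. We show below that a zero exists.

If $|a|<a_*$, the solution is holomorphic near the closed disc for all $t$. If $|a|\ge a_*$, it has a pole in the closed disc at some time. Theorem \ref{T1} gives $a_*\ge j_0^2/4$.

For the upper bound, expand the determinant over finite sets $S$ of positive integers:
\[
\tau=\sum_S\det\Big(\frac1{m+n}\Big)_{m,n\in S}\ \prod_{n\in S}w_n,\qquad w_n=\frac{\xi^ne^{in^3t}}{n!\,(n-1)!}.
\]
These minors are positive, being Gram determinants. At $t=0$ we have $2D^2\log\tau=\xi$, so $\tau=e^{\xi/2}$. Consequently, for every $t$, the terms of degree $k$ in $\xi$ have total modulus $(|\xi|/2)^k/k!$.

Take $t=\pi/6$ and $\xi=-\eta e^{-i\pi/6}$ with $\eta>0$. All $w_n$ are real, because $6$ divides $n^3-n$. The first four are $-\eta$, $-\eta^2/2$, $-\eta^3/12$ and $\eta^4/144$. The terms of degree at most four are
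\[
1+\frac{w_1}2+\frac{w_2}4+\frac{w_3}6+\frac{w_4}8+\frac{w_1w_2}{72}+\frac{w_1w_3}{48}
=1-\frac\eta2-\frac{\eta^2}8-\frac{\eta^3}{144}+\frac{\eta^4}{384}.
\]
At $\eta=1.46$ this is less than $-0.006$. The remaining terms have total modulus at most
\[
\sum_{k\ge5}\frac{0.73^k}{k!}\le\frac{0.73^5}{120\,(1-0.73/6)}<0.002 .
\]
So $\tau$ changes sign for some $\eta\in(0,1.46)$, and $a_*<1.46$. Finally, $\Lambda(1.46\,z)=5.84/j_0^2<1.01$. \qed

\end{document}
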